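\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainthm}{Theorem 1}
\newtheorem*{maincor}{Corollary 1}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\osc}{osc}

\title[Recovering $p$-adic valuations without roots of unity]{Recovering $p$-adic valuations from pro-$p$ Galois groups without roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
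Let $K$ be any field whose maximal pro-$3$ Galois group $G_K(3)$ is Demushkin of rank at least $3$. We prove that $K$ carries a $3$-henselian valuation with the residue field and ramification index of a finite extension $F'$ of $\Q_3(\zeta_3)$, and that $G_K(3)\simeq G_{F'}(3)$. No root of unity is assumed to lie in $K$. The same holds for every odd prime $p$ as soon as $[K(\zeta_p):K]\le 3$. It was previously known when $\zeta_p\in K$. As an application, we obtain $p$-adic points from pro-$p$ birational sections over number fields which need not contain $\zeta_p$.
\end{abstract}

\maketitle

\section{Introduction}

The absolute Galois group of a $p$-adic field remembers the valuation: by theorems of Efrat and Koenigsmann, any field with such an absolute Galois group is $p$-adically closed. It is natural to ask whether the maximal pro-$p$ quotient is already enough. If $F/\Q_p$ is finite and does not contain a primitive $p$-th root of unity $\zeta_p$, then $G_F(p)$ is free, and nothing can be recovered. If $\zeta_p\in F$, then $G_F(p)$ is a Demushkin group of rank $[F:\Q_p]+2$.

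Koenigsmann and Strommen \cite{KS} proved that \emph{every} field $K$ with $G_K(2)\simeq G_{\Q_2}(2)$ has a $2$-henselian valuation resembling the $2$-adic one. They conjectured the analogue for all $p$ and all $F\ni\zeta_p$, under the additional hypothesis $\zeta_p\in K$. Efrat \cite{Ef} had earlier treated fields which are given with a suitable valuation. Min\'a\v c, T\^an and Th\d{o} \cite{MTT} extended the theorem of \cite{KS} to all Demushkin groups of rank $3$. Finally, Pstr\k{a}gowski's proof of the Elementary Type Conjecture produces the valuation whenever $G_K(p)$ is Demushkin of rank at least $3$ and $\zeta_p\in K$ \cite[Theorem 1.4]{Pst}.

The hypothesis $\zeta_p\in K$ costs nothing for $p=2$. For odd $p$ it cannot be read off from $G_K(p)$ (Remark \ref{example}), so the full analogue of the theorem of \cite{KS} should do without it. In this generality Chipchakov \cite{Ch} described the finitely generated groups $G_K(p)$ of fields which already have a $p$-henselian valuation of residue characteristic $p$. He recorded as open the question whether all Demushkin groups $G_K(p)$ of rank at least $3$ come from $p$-adic fields. What is missing is a way to construct a valuation. We prove the following.

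\begin{mainthm}
Let $p$ be an odd prime and $K$ a field such that $G_K(p)$ is Demushkin of rank at least $3$. Suppose that $[K(\zeta_p):K]\le 3$. Then $K$ has characteristic $0$. There are a valuation $v$ on $K$ and a finite extension $F'/\Q_p(\zeta_p)$, with $p$-adic valuation $w$, such that $G_{F'}(p)\simeq G_K(p)$ and:
\begin{itemize}
\item[(1)] $v$ is $p$-henselian;
\item[(2)] $Kv=F'w$;
\item[(3)] $[H:pH]=p$ for every convex subgroup $H\neq0$ of $\Gamma_v$ such that the residue field of the corresponding coarsening of $v$ contains $\zeta_p$;
\item[(4)] $\Gamma_v$ has a minimal positive element $v(\pi)$, and $v(p)=e\cdot v(\pi)$, where $e$ is the ramification index of $F'/\Q_p$.
\end{itemize}
More precisely, $v$ is the composition of $w$ with a valuation $u$ whose residue field is a dense subfield of $F'$.
\end{mainthm}

Here $Kv$ is the residue field and $\Gamma_v$ the value group. If $\zeta_p\in K$ one may take $H=\Gamma_v$, and (1)--(4) are the properties conjectured in \cite{KS}. For $p=3$ the condition on the degree is empty, and we obtain the first statement at an odd prime which, like that of \cite{KS}, assumes nothing about the field.

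\begin{maincor}
Let $K$ be any field. If $G_K(3)$ is Demushkin of rank at least $3$, then it is the maximal pro-$3$ Galois group of a finite extension of $\Q_3(\zeta_3)$, and $K$ has a valuation as in Theorem 1. In particular, if $G_K(3)\simeq G_{\Q_3(\zeta_3)}(3)$, then $K$ has a $3$-henselian valuation with residue field $\F_3$ for which $v(3)$ is twice the minimal positive value.
\end{maincor}

The last assertion follows because rank $4$ forces $F'=\Q_3(\zeta_3)$.

\begin{rmk}\label{example}
Let $k$ be a decomposition field of the prime above $3$ in the maximal pro-$3$ extension of $\Q(\sqrt6)$. Since $\Q_3(\sqrt6)=\Q_3(\zeta_3)$, we have $G_k(3)\simeq G_{\Q_3(\zeta_3)}(3)$, although $k$ is totally real. The field $k(\!(t)\!)$ has the same pro-$3$ group, because its cyclic cubic extensions cannot ramify at $t$. Its $3$-adic valuation has value group $\Z^2$. This explains the form of (3).
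\end{rmk}

Put $L=K(\zeta_p)$. The group $G_K(p)$ controls only one eigenspace $V$ of $L^\times/(L^\times)^p$. The other eigenspaces may be infinite, and the projections of $x$ and $1-x$ to $V$ need not be orthogonal. So the Steinberg relation, on which \cite{KS}, \cite{MTT} and \cite{Pst} rest, is not available in $V$.

Our proof has three steps. In Section 3 we add up Steinberg relations with weights for which the unknown eigenspaces cancel. The resulting identity shows that the classes in $V$ of finitely many translates $t+a$ cannot be prescribed freely. In Section 4 we show that any restriction of this kind, for any homomorphism from the multiplicative group of a countable field to a finite $\F_p$-space, yields valuations on an ultrapower. In Section 5 we descend to $K$ and identify the valuation. An application to birational sections follows in Section 6, and a lemma from ergodic theory is proved in the appendix.

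We have not been able to remove the condition $[K(\zeta_p):K]\le3$ for $p\geq5$. It enters only through Proposition \ref{forbidden}; a proof of that proposition in all degrees would give Theorem 1 for all fields.

\section{Preliminaries}

Throughout, $p$ is odd and $\zeta=\zeta_p$. We use \cite{EP} for valuations and \cite{Se} for Galois cohomology.

\subsection{Demushkin groups and $p$-henselian valuations}
A finitely generated pro-$p$ group $G$ is \emph{Demushkin} if $H^2(G,\F_p)\simeq\F_p$ and the cup product on $H^1(G,\F_p)$ is non-degenerate. If its rank is at least $3$, it has no non-trivial closed abelian normal subgroup. A field $K$ with $G_K(p)$ Demushkin is infinite and of characteristic $\neq p$, since otherwise $G_K(p)$ is free.

A valuation is \emph{$p$-henselian} if it extends uniquely to the maximal pro-$p$ extension $K(p)$. It suffices to check this for cyclic extensions of degree $p$ \cite[Theorem 4.2.2]{EP}. A composite valuation is $p$-henselian if and only if both of its parts are. If $u$ is $p$-henselian of residue characteristic $\ne p$, then $G_K(p)$ maps onto $G_{Ku}(p)$, and the kernel is the inertia group, which is abelian. None of this needs roots of unity; see \cite[Section 2]{Ch}. Consequently:

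\begin{fact}\label{residue}
If $G_K(p)$ is Demushkin of rank at least $3$ and $u$ is $p$-henselian of residue characteristic $\neq p$, then the inertia group of $u$ is trivial and $G_{Ku}(p)\simeq G_K(p)$.
\end{fact}

We also need the rank one case of \cite[Theorems 1.1(i) and 1.2]{Ch}.

\begin{fact}\label{chip}
Let $(k,w)$ be $p$-henselian of rank one, of characteristic $0$ and residue characteristic $p$. If $G_k(p)$ is finitely generated and not free, then $kw$ is finite, $\Gamma_w\simeq\Z$, and the henselization of $k$ contains $\zeta$.
\end{fact}

\subsection{Kummer theory without roots of unity}\label{kummer}
Let $\operatorname{char}K\neq p$, $L=K(\zeta)$ and $d=[L:K]$. Let $\delta$ generate $\operatorname{Gal}(L/K)$, and write $\delta\zeta=\zeta^\omega$, so that $\omega\in\F_p^\times$ has order $d$. Kummer theory identifies $H^1(G_K(p),\F_p)$ with the $\omega$-eigenspace $V$ of $\delta$ on $L^\times/(L^\times)^p$, which we write additively. The projection to $V$ is
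\[
q=\frac1d\sum_{i=0}^{d-1}\omega^{-i}\delta^i:L^\times\longrightarrow V .
\]
Thus $q(x)$ is the class of $e(x)=\prod_i(\delta^ix)^{n_i}$, where $n_i\equiv\omega^{-i}/d \pmod p$. The class of $\zeta$ lies in $V$.

\begin{lemma}\label{approx}
For pairwise independent rank one valuations on $K$ with completions $K_1,\dots,K_r$, the map $H^1(G_K,\F_p)\to\prod_j H^1(G_{K_j},\F_p)$ is onto. The decomposition group of the $j$-th valuation in $G_K(p)$ is isomorphic to $G_{K_j}(p)$.
\end{lemma}
\begin{proof}
By approximation, $L^\times$ maps onto $\prod_j(L\otimes_K K_j)^\times$ modulo $p$-th powers. Take $\omega$-eigenspaces. Applying this to the finite subextensions of $K(p)/K$ shows that $K(p)K_j$ has no cyclic extension of degree $p$, so it equals $K_j(p)$.
\end{proof}

Suppose now that $G_K(p)$ is Demushkin. The maps $H^2(G_K(p),\F_p)\to H^2(G_K,\F_p)\to H^2(G_L,\F_p)$ are injective. Choose a $\delta$-invariant linear form on the last group which is non-zero on the first. Composing it with the cup product gives an alternating form $\langle\ ,\ \rangle$ on $L^\times/(L^\times)^p$. It is non-degenerate on $V$ and satisfies
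\begin{equation}\label{symbol}
\langle x,1-x\rangle=0,\qquad \langle\delta x,\delta y\rangle=\omega^2\langle x,y\rangle,\qquad \langle x,q(y)\rangle=\langle q(x),q(y)\rangle .
\end{equation}
The third equation holds because, by the second, $V$ is orthogonal to the other eigenspaces. Let $N_x$ be the norm form of $L[T]/(T^p-e(x))$. Two elements of $V$ are orthogonal exactly when their cup product vanishes. So the norm criterion and \eqref{symbol} give, inside $V$,
\begin{equation}\label{norms}
q(x)^\perp=\{q(N_x(\beta)):\beta\in L^p,\ N_x(\beta)\neq0\},
\end{equation}
where $\beta$ runs over $p$-tuples.

\subsection{Patterns}
Let $L$ be any infinite field and $q$ a homomorphism from $L^\times$ onto a finite $\F_p$-space $V\ne0$. To make all expressions defined, put $q(0)=0$.

\begin{defn}
Let $A\subset L$ be finite. A function $\phi:A\to V$ is a {\bf pattern} if, for infinitely many $t\in L$, the difference $\phi(a)-q(t+a)$ is independent of $a\in A$. Otherwise $\phi$ is {\bf forbidden}. We write $\X$ for the set of all $g:L\to V$ whose finite restrictions are patterns.
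\end{defn}

The set $\X$ is closed in $V^L$. It is stable under adding constants and under affine bijections of $L$. By compactness, each pattern extends to a member of $\X$.

\section{Step 1 of the main result: a forbidden function}

\begin{prop}\label{forbidden}
If $G_K(p)$ is Demushkin and $d\le3$, then the map $q$ of Section \ref{kummer} has a forbidden function.
\end{prop}

We extend $\langle\ ,\ \rangle$ by $\langle0,y\rangle=\langle y,0\rangle=0$. The Steinberg relation applied to $(1-X)+X(1-Y)=1-XY$ gives
\begin{equation}\label{triangle}
\langle1-X,1-Y\rangle=\langle1-X,1-XY\rangle+\langle1-XY,1-Y\rangle+\langle1-XY,X\rangle
\end{equation}
for $X,Y\in L^\times$. With our convention it also holds if $X$, $Y$ or $XY$ equals $1$.

A \emph{weighted element} is an element $x\in L^\times$ together with a weight $\alpha\in\F_p$. Weights add under multiplication, and $\delta x$ has weight $\omega\alpha$. For $x,y$ of weights $\alpha,\beta$ put
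\begin{gather*}
\kappa(x)=\bigl(q(1-\zeta^jx)\bigr)_{j\in\F_p}\in V^p,\\
[x,y]=\sum_{j,k\in\F_p}(\alpha k-\beta j)^{p-2}\langle1-\zeta^jx,1-\zeta^ky\rangle,\qquad
\{x,y\}=\sum_{i=0}^{d-1}[x,\delta^iy].
\end{gather*}
Note that $\kappa(x)$ determines $\kappa(\delta x)$.

\begin{lemma}\label{rules}
\begin{itemize}
\item[(i)] $[x,y]=[y,x]=[\delta x,\delta y]$.
\item[(ii)] $\{x,y\}=d\sum_{j,k}(\alpha k-\beta j)^{p-2}\langle\kappa(x)_j,\kappa(y)_k\rangle$.
\item[(iii)] If $y\in K^\times$ has weight $0$, then $[x,y]$ depends only on $\alpha$, $\kappa(x)$ and $\kappa(y)$.
\item[(iv)] $[x,y]-[x,xy]-[xy,y]$ depends only on $\alpha$, $\beta$ and $\kappa(xy)$.
\end{itemize}
\end{lemma}
\begin{proof}
Symmetry holds because $p-2$ is odd. For the rest of (i), replace $(j,k)$ by $(\omega j,\omega k)$ and use \eqref{symbol} and $\omega^{p-2}=\omega^{-1}$. Replacing $k$ by $\omega^ik$ gives
\[
[x,\delta^iy]=\omega^{-i}\sum_{j,k}(\alpha k-\beta j)^{p-2}\langle1-\zeta^jx,\delta^i(1-\zeta^ky)\rangle .
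\]
Summing over $i$ and using \eqref{symbol} proves (ii). In (iii) we have $\{x,y\}=d[x,y]$.

For (iv), put $l=j+k$ and $\gamma=\alpha+\beta$, so that $\alpha k-\beta j=\alpha l-\gamma j=\gamma k-\beta l$. By \eqref{triangle} with $X=\zeta^jx$ and $Y=\zeta^ky$, the expression in (iv) equals
\[
\sum_{j,l}(\alpha l-\gamma j)^{p-2}\bigl(\langle1-\zeta^lxy,x\rangle+j\langle1-\zeta^lxy,\zeta\rangle\bigr).
\]
The first part vanishes, since a polynomial in $j$ of degree less than $p-1$ has sum $0$ over $\F_p$. The second depends on $x,y$ only through $\kappa(xy)$, since the class of $\zeta$ lies in $V$.
\end{proof}

For $a,b\in K^\times$ and $z\in L^\times$, with $n=N_{L/K}(z)$, put
\[
\eta=\bigl(\kappa(b/a),\ \kappa(ab\,z\,\delta z),\ \kappa(a^2bn),\ \kappa(ab^2n)\bigr).
\]

\begin{lemma}\label{identity}
Let $d\le3$. There are a non-zero bilinear form $B$ on $V^p$ and functions $\Phi_1,\Phi_2$ such that, for all $a,b,z$,
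\begin{equation}\label{key}
B\bigl(\kappa(az),\kappa(bz)\bigr)=\Phi_1(\kappa(az),\eta)+\Phi_2(\kappa(bz),\eta).
\end{equation}
\end{lemma}
\begin{proof}
Give $x=az$ and $y=bz$ weight $1$, and $t=b/a$ weight $0$. Write $\equiv$ for equality up to an expression of the form of the right side of \eqref{key}. By Lemma \ref{rules}(ii), $\{x,y\}$ is a non-zero bilinear form in $\kappa(x),\kappa(y)$. So we must show $\{x,y\}\equiv0$.

As $y=xt$, parts (iv) and (iii) give $[x,y]\equiv[x,t]-[y,t]\equiv0$. This settles $d=1$. Put $r=x\,\delta y=ab\,z\,\delta z$, of weight $1+\omega$. If $d=2$, then $r$ lies in $K$ and has weight $0$, so $[x,\delta y]\equiv[x,r]+[r,\delta y]\equiv0$.

Let $d=3$. Then $x\,\delta^2y=\delta^2r$, and (iv), (i) and (ii) give in turn
\begin{align*}
[x,\delta y]+[x,\delta^2y]&\equiv[x,r]+[r,\delta y]+[x,\delta^2r]+[\delta^2r,\delta^2y]\\
&=\{x,r\}+\{y,r\}-[x,\delta r]-[y,\delta r]\\
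&\equiv-[x,\delta r]-[y,\delta r].
\end{align*}
The products $x\,\delta r=a^2bn$ and $y\,\delta r=ab^2n$ lie in $K$ and have weight $1+\omega+\omega^2=0$. By (iv) and (iii), both remaining terms are $\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{forbidden}]
Let $x_1,\dots,x_4$ range over four subsets of $K^\times$, each of size $N$, and put
\[
a=x_1x_2x_3x_4^{-2},\qquad b=x_1x_2^{-1}x_3^{-2}x_4 .
\]
As $K$ is infinite, we can choose the subsets so that the $2N^4$ resulting elements $a^p,b^p$ are distinct. Suppose no function is forbidden. Since $q(1-\zeta^ja/t)=q(t-\zeta^ja)-q(t)$, a suitable $z=1/t$ then gives any prescribed values to all the $\kappa(az)$ and $\kappa(bz)$. With $Q=|V^p|$, there are $Q^{2N^4}$ prescriptions.

On the other hand, the $i$-th entry of $\eta$ does not depend on $x_i$. So, as $z$ varies, there are at most $Q^{4N^3}$ possibilities for $\eta$ as a function of $(x_1,\dots,x_4)$. For each value of $\eta$, equation \eqref{key} excludes at least one pair $(\kappa(az),\kappa(bz))$, because a non-zero bilinear form is not a sum of functions of its separate arguments. Hence
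\[
Q^{2N^4}\le Q^{4N^3}(Q^2-1)^{N^4},
\]
which is false for large $N$.
\end{proof}

\section{Step 2 of the main result: construction of valuations}

This section uses no Galois theory. Let $L$ be a countably infinite field and $q$ a homomorphism from $L^\times$ onto a finite $\F_p$-space $V\neq0$. Let $L^*$ be the ultrapower of $L$ along a non-principal ultrafilter $\mathfrak u$ on $\mathbb N$. We extend $q$, and bounded real functions on $L$, to $L^*$ by taking $\mathfrak u$-limits.

\begin{theorem}\label{general}
Suppose that $q$ has a forbidden function. Then there are a linear form $\psi\neq0$ on $V$, non-trivial valuation rings $\mathcal O_1,\dots,\mathcal O_r$ of $L^*$, and a non-zero $\epsilon\in L^*$, such that $\psi q$ vanishes on $1+\epsilon(\mathcal O_1\cap\dots\cap\mathcal O_r)$.
\end{theorem}

We first find a character $\psi q$ which rarely changes under translation. We then show that it is continuous for a ring topology, and finally extract the valuations.

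\subsection{Steady characters}
The affine group of $L$ is solvable, hence amenable. So there are finitely supported probability measures $\sigma_i$ on $L^\times$ with $\|\gamma_*\sigma_i-\sigma_i\|\to0$ for every affine bijection $\gamma$ of $L$. The largest atom of $\sigma_i$ tends to $0$. In integrals against $\sigma_i$ we therefore ignore boundedly many points at which the integrand is undefined.

\begin{defn}
A {\bf length} is a bounded function $\ell:L^\times\to[0,\infty)$ with $\ell(1)=0$ and $\ell(x/y)\le\ell(x)+\ell(y)$. It is {\bf steady} if, for every $c\in L$,
\[
\sup_{t\in L}\int\ell\Bigl(\frac{t+b+c}{t+b}\Bigr)\,d\sigma_i(b)\longrightarrow0 .
\]
It is {\bf additive} if
\[
\mu_\ell=\{\epsilon\in L^*: 1+c\epsilon\neq0\text{ and }\ell(1+c\epsilon)=0\text{ for all }c\in L\}
\]
is closed under addition. A character $\chi:L^\times\to\F_p$ is steady if the indicator function of $\{\chi\neq0\}$ is a steady length.
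\end{defn}

The set $\mu_\ell$ is always stable under $\epsilon\mapsto c\epsilon$ and $\epsilon\mapsto\epsilon/(1+c\epsilon)$ for $c\in L$.

\begin{lemma}\label{perturb}
If $g\in\X$ and $t\notin-A$, then $a\mapsto q(t+a)+g\bigl(1/(t+a)\bigr)$ is a pattern on $A$.
\end{lemma}
\begin{proof}
Use $q(t+a)+q\bigl(s+1/(t+a)\bigr)=q(s)+q(t+s^{-1}+a)$ for the infinitely many $s$ which realize $g$ at the points $1/(t+a)$.
\end{proof}

\begin{lemma}\label{steady}
If $q$ has a forbidden function, then $\psi q$ is steady for some linear form $\psi\neq0$.
\end{lemma}
\begin{proof}
Let $A$ be the domain of a forbidden function. Let $D$ consist of those vectors which, added to any pattern on $A$ at any single point, give a pattern again. This is a proper subgroup of $V$. Choose $\psi\neq0$ vanishing on $D$, and suppose that $\psi q$ is not steady.

For suitable $t_i$, the laws of the functions $a\mapsto q(t_i+b+a)$, with $b$ distributed by $\sigma_i$, then have a limit point $\nu_0$ for which
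\[
f(c)=\nu_0\{g:\psi g(c)\neq\psi g(0)\}
\]
is positive for some $c$. The measure $\nu_0$ is translation-invariant. It is carried by $\X$, because a given forbidden function arises for boundedly many $b$ only. Average the dilates of $\nu_0$ against $\sigma_i$ and take a limit point $\nu$. This is an affine-invariant measure on $\X$. Since $f(c)\le f(b)+f(b+c)$, we have $\psi g(1)\neq\psi g(0)$ with $\nu$-probability at least $f(c)/2$.

Choose $v,v'$ with $\psi(v)\neq\psi(v')$ and $\nu\{g(0)=v,\ g(1)=v'\}>0$. By Corollary \ref{independent}, for all but finitely many $t$, every function $A\to\{v,v'\}$ has the form $a\mapsto g(1/(t+a))$ with $g\in\X$. Each pattern is realized by infinitely many $t$, so Lemma \ref{perturb} gives $v'-v\in D$. This is a contradiction.
\end{proof}

For the rest of the section we replace $q$ by $\psi q$, and redefine $\X$ accordingly. So $V=\F_p$, and the indicator function $\rho$ of $\{q\neq0\}$ is a steady length. For each $c$ we then have
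\begin{equation}\label{slow}
\sigma_i\{b:g(b+c)\neq g(b)\}\longrightarrow0,
\end{equation}
uniformly for $g\in\X$ and for the functions $g(a)=q(x+ay)$ with $x,y\in L$.

\begin{lemma}\label{convex}
\begin{itemize}
\item[(i)] There is a finite non-empty $S\subset L^\times$ such that every $g\in\X$ which is constant on $S$ takes the same value at $0$. Moreover, if the elements $x+sy$ $(s\in S)$ are non-zero and all have class $v$, then $x\neq0$ and $q(x)=v$.
\item[(ii)] There are a finite $A\subset L$ and values $v_a$ $(a\in A)$ such that every $g$ which is constant or in $\X$ satisfies $g(a)=v_a$ for some $a\in A$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If the first claim fails, compactness gives a $g\in\X$ which is constant on $L^\times$ but not on $L$. By Lemma \ref{perturb}, applied to the translates of $g$, all functions are patterns. Then $\X=V^L$, and a random function violates \eqref{slow}. The second claim follows from the first, except when $t=x/y$ lies in a certain finite set, in which we include $0$. Enlarge $S$ so that $q(t+s)$ is non-constant on $S\setminus\{-t\}$ for each such $t$.

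(ii) Choose a finite $A_0$ so large that a random function $A_0\to V$ is onto with probability at least $2/3$. By \eqref{slow} there is an $i$ such that each $g\in\X$ is constant on $b+A_0$ with $\sigma_i$-probability greater than $1/2$. Put $A=\operatorname{supp}\sigma_i+A_0$. By averaging, some function $a\mapsto v_a$ maps $b+A_0$ onto $V$ with $\sigma_i$-probability at least $2/3$. For each $g$, some $b$ has both properties.
\end{proof}

We fix $S$, $A$ and the $v_a$.

\subsection{Construction of an additive length}

\begin{prop}\label{additive}
Let $\Y\subseteq\X$ be closed, and stable under affine bijections and adding constants. Suppose that $\Y$ contains the constants and a non-constant function. Then there are a dilation-invariant probability measure $\nu$ on $\Y$, a steady additive length $\lambda$, an $s\in S$ and a $\beta>0$, such that $\ell(x)=\nu\{g:g(x)\neq g(1)\}$ satisfies
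\begin{equation}\label{lower}
\ell(sx)\geq\beta-\lambda(x)\qquad(x\in L^\times).
\end{equation}
\end{prop}
\begin{proof}
Call $X\subseteq L$ \emph{admissible} if it is non-empty and a union of sets $\{g\neq0\}$ with $g\in\Y$. If $x\in X$, then $X$ meets $x+bS$ for every $b\neq0$, by Lemma \ref{convex}(i). In particular $X$ is infinite.

A \emph{blockade} consists of admissible sets $X_a$ and points $o_a\in L$, for $a\in A$, such that no affine function $\Xi:L\to L$, constant or not, has $\Xi(a)\in X_a\setminus\{o_a\}$ for all $a\in A$. Blockades exist: by Lemma \ref{convex}(ii) we can take $X_a=\{g\neq v_a\}$ for a non-constant $g\in\Y$. Choose one whose \emph{support} $J=\{a:X_a\neq L\}$ has minimal size. Then $|J|\geq2$, as admissible sets are infinite. Shrinking the sets, we may assume that $X_a=\{g_a\neq0\}$ for $a\in J$.

\medskip\noindent\emph{Randomizing the blockade.}
A \emph{random blockade} is a random family $(g_{a,n})_{a\in J,\,n\geq0}$ in $\Y$, with joint law invariant under simultaneous dilations, such that almost surely:
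\begin{itemize}
\item no $g_{a,0}$ vanishes identically on $S$;
\item the sets $X_a=\bigcup_n\{g_{a,n}\neq0\}$ for $a\in J$, and $X_a=L$ for $a\notin J$, form a blockade with all $o_a=0$.
\end{itemize}
To obtain one, take a limit point of the laws of $g_{a,n}(x)=g_a(bx)$, with $b$ distributed by $\sigma_i$. For the first property, fix $x_a$ with $g_a(x_a)\neq0$. Then $g_a(x_a+bs)\neq0$ for some $s\in S$, and by \eqref{slow} we may drop $x_a$ with probability tending to $1$. For the second, fix $\Xi$ with no zero in $A$. If $g_a(b\,\Xi(a))\neq0$ for all $a\in J$, then $b\,\Xi(a)=o_a$ for some $a\in A$, which leaves finitely many $b$.

An \emph{enlargement} of a random blockade is a random blockade obtained by adding further functions, on an extension of the probability space. Its \emph{gain} is the increase of $\sum_{a\in J}\Pr(1\in X_a)$. Enlarge repeatedly, each time achieving at least half the supremum of the possible gains, and take the union. The gains are summable, so we reach a random blockade all of whose enlargements have gain $0$. Fix it, and put
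\[
\lambda(x)=\sum_{a\in J}\Pr(X_a\text{ contains exactly one of }1,x).
\]
This is a length, by dilation invariance. Each length $\Pr(g_{a,n}(x)\neq g_{a,n}(1))$ is steady by \eqref{slow}. Truncating the union defining $X_a$ changes the event $x\in X_a$ with a probability which is independent of $x\neq0$ and tends to $0$. Hence $\lambda$ is steady.

Taking $\Xi=1$ shows that almost surely $1\notin X_a$ for some $a\in J$. So for some $a\in J$ and $s\in S$,
\[
\beta=\Pr(1\notin X_a,\ g_{a,0}(s)\neq0)>0 .
\]
Let $\nu$ be the law of $g_{a,0}$. As $g_{a,0}$ vanishes outside $X_a$, we have $g_{a,0}(s)\neq g_{a,0}(1/x)$ with probability at least $\beta-\lambda(x)$. This is \eqref{lower}. In particular $\lambda(1/s)\geq\beta$.

\medskip\noindent\emph{Additivity.}
Let $\epsilon,\eta\in\mu_\lambda$, and suppose that $\xi=1+\epsilon+\eta$ is non-zero. We show that $\lambda(\xi)=0$. Put $W=L+L\epsilon+L\eta\subset L^*$. Choose $L$-linear maps $\pi_i:W\to L$, equal to the identity on $L$, such that $(\pi_iw)_i$ represents $w$. The $\mathfrak u$-limit of the joint laws of the $g_{a,n}\circ\pi_i$ defines random functions $\tilde g_{a,n}$ on $W$ extending the $g_{a,n}$. Their law is invariant under $L^\times$, and their restrictions to affine lines lie in $\Y$. Put $\tilde X_a=\bigcup_n\{\tilde g_{a,n}\neq0\}$ for $a\in J$, and $\tilde X_a=W$ otherwise.

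By the uniform truncation above, the joint law of finitely many events $w\in\tilde X_a$ with $w\neq0$ is the limit of that of the events $\pi_iw\in X_a$. So almost surely:
\begin{itemize}
\item[(a)] no affine $\Xi:L\to W$ has $\Xi(a)\in\tilde X_a\setminus\{0\}$ for all $a\in A$;
\item[(b)] if $x\in X_a\setminus\{0\}$, then $x+L\epsilon$ and $x+L\eta$ lie in $\tilde X_a$.
\end{itemize}

Fix $a_1\in J$, and choose $a_2\in J\setminus\{a_1\}$. We claim that adding the functions $x\mapsto\tilde g_{a_1,n}(x\xi)$ at the index $a_1$ is an enlargement. If not, then with positive probability there is an affine $u:L\to L$, with no zero in $A$, such that $u(a)\in X_a$ for $a\neq a_1$ and $u(a_1)\xi\in\tilde X_{a_1}$. Let $c:L\to L$ be affine with $c(a_1)=u(a_1)$ and $c(a_2)=0$, and put
\[
Y_a=\{y\in L:u(a)+c(a)\epsilon+y\eta\in\tilde X_a\}.
\]
Then $u(a_1)\in Y_{a_1}$. By (b), $0\in Y_a$ for $a\neq a_1$, and $Y_{a_2}=L$. So all $Y_a$ are admissible. Since $u(a)+c(a)\epsilon\neq0$, the vector $u(a)+c(a)\epsilon+y\eta$ vanishes for at most one $y$; let $o_a$ be this value, if there is one. By (a), the $Y_a$ and $o_a$ form a blockade. Its support lies in $J\setminus\{a_2\}$, contrary to minimality. This proves the claim.

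The enlargement has gain $0$, so almost surely $\xi\in\tilde X_{a_1}$ implies $1\in X_{a_1}$. These two events have the same probability, hence coincide. As $a_1$ was arbitrary, $\lambda(\xi)=0$.

Applying this to $c\epsilon$ and $c\eta$ for $c\in L$, we get $\lambda(1+c(\epsilon+\eta))=0$ whenever the argument is non-zero. If it were zero for some $c$, then $\epsilon+\eta\in L^\times$ and $\lambda$ would vanish identically, which it does not. Thus $\epsilon+\eta\in\mu_\lambda$.
\end{proof}

\subsection{Few summands matter}
A \emph{mean} is a finitely additive probability measure on all subsets of $L^\times$ which is invariant under multiplication. Finite sets have mean $0$. For a length $\ell$ and a mean $m$ put
\[
\ell^m(x)=\int\ell\Bigl(\frac{x+y}{1+y}\Bigr)dm(y),\qquad I(\ell,m)=\int\ell(1+y)\,dm(y).
\]
By invariance $\ell^m(x/x')=\int\ell\bigl((x+y)/(x'+y)\bigr)dm(y)$, so $\ell^m$ is a length. Iterating, we find
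\begin{equation}\label{iterate}
\rho^{m_0\cdots m_k}(x/x')=\rho^n(x/x')=n\{y:q(x+y)\neq q(x'+y)\},
\end{equation}
where the mean $n$ is the law of $y_0+\dots+y_k$ under $\int dm_k(y_k)\cdots\int dm_0(y_0)$. These lengths are steady by \eqref{slow}.

The proof of the next lemma is in the spirit of Peres's argument for the noise stability of weighted majorities \cite{Per}.

\begin{lemma}\label{few}
For every $\varepsilon>0$ there is an $N=N(\varepsilon)$ such that, for all means $m_0,\dots,m_N$, we have $I(\rho^{m_0\cdots m_{k-1}},m_k)<\varepsilon$ for some $k\in\{1,\dots,N\}$.
\end{lemma}
\begin{proof}
Choose $i$ such that the quantity in \eqref{slow}, for $c=1$, is always less than $\varepsilon/4$. Let $r_1,\dots,r_N$ be the support of $\sigma_i$. Write $M=\int dm_N(y_N)\cdots\int dm_0(y_0)$ and
\[
E(c_1,\dots,c_N)=q(1+y_0+c_1y_1+\dots+c_Ny_N).
\]
The measure $M$ is invariant under scaling each $y_k$. By \eqref{iterate}, the number $I_k=I(\rho^{m_0\cdots m_{k-1}},m_k)$ is the $M$-probability that $E$ changes when, in a vector with no zero entry, $c_k$ is replaced by $0$.

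The probability that $E$ changes when a non-zero entry $c_k$ is multiplied by $x$ is a length in $x$, and it is steady by \eqref{slow}. It depends only on $k$ and on the set of zero entries. Taking $h=-1/b$ with $b$ distributed by $\sigma_{i'}$ for large $i'$, we find an $h\ne0,1$, distinct from all $r_k-r_l$, for which these finitely many lengths are less than $\varepsilon/2$ at $1-h$.

For $P\subseteq\{1,\dots,N\}$ let $\phi_P(a)$ be the value of $E$ at $c_k=r_k-a+h\,1_P(k)$. As a function of $a$ it has the form $q(x+ay)$. Therefore
\[
\sum_k\sigma_i(r_k)\,\theta(P,k)<\varepsilon/4,\qquad\text{where }\theta(P,k)=M\{\phi_P(r_k)\neq\phi_P(r_k+1)\}.
\]
Averaging over $P$, we find $k$ and $P\not\ni k$ such that $P'=P\cup\{k\}$ satisfies $\theta(P,k)+\theta(P',k)<\varepsilon/2$. Passing from $P$ to $P'$ changes only $c_k$. At $a=r_k+1$ it is multiplied by $1-h$, so $\phi_P$ and $\phi_{P'}$ differ there with probability less than $\varepsilon/2$. At $a=r_k$ it changes from $0$ to $h$ and no other entry is zero, so they differ there with probability $I_k$. The triangle inequality gives $I_k<\varepsilon$.
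\end{proof}

\subsection{Continuity}
Let $\N$ be the filter on $L^\times$ generated by the cofinite sets and the sets $\{y:\lambda(1+cy)<\varepsilon\}$, where $\lambda$ is a steady additive length, $c\in L$ and $\varepsilon>0$. Each generator contains $1/b$ with $\sigma_i$-probability tending to $1$, so $\N$ is proper. It is stable under $y\mapsto cy$ and $y\mapsto y/(1+cy)$ for $c\in L^\times$. Call a mean \emph{small} if it gives measure $1$ to all members of $\N$, and \emph{large} if its image under $y\mapsto1/y$ is small. For a bounded function $f$ put
\[
\osc f=\limsup_{y\to\N}|f(1+y)| .
\]

\begin{lemma}\label{osc}
If $\ell=\rho^n$ for a mean $n$, then $I(\ell,m)\geq(\osc\ell)/|S|$ for some small mean $m$.
\end{lemma}
\begin{proof}
Lemma \ref{convex}(i) and \eqref{iterate} give $\ell(1+y)\le\sum_{s\in S}\ell(1+y+bsy)$ whenever all arguments are non-zero. Integrate against $\sigma_i$. By steadiness we may replace $1+y+bsy$ by $1+bsy$, and by almost invariance $bs$ by $b$. So, uniformly in $y\neq0,-1$,
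\[
\ell(1+y)\le|S|\int\ell(1+by)\,d\sigma_i(b)+o(1).
\]
Choose an ultrafilter $\mathfrak v\supseteq\N$ along which $\ell(1+y)\to\osc\ell$. The mean $m(Z)=\lim_{i\to\mathfrak u}\sigma_i\{b:b^{-1}Z\in\mathfrak v\}$ is as required.
\end{proof}

\begin{prop}\label{continuous}
The set $\{y:q(1+y)=0\}$ belongs to $\N$.
\end{prop}
\begin{proof}
Let $\Y$ consist of the functions $a\mapsto v+\lim_{y\to\mathfrak v}q(1+ay)$, where $v\in V$ and $\mathfrak v\supseteq\N$ is an ultrafilter. It is a closed subset of $\X$, and it is stable under affine bijections by the stability properties of $\N$. It contains the constants, since each set $\{y:q(1+ay)=0\}$ also contains $1/b$ with probability tending to $1$. It suffices to show that $\Y$ contains nothing else.

Suppose otherwise, and take $\nu,\ell,\lambda,s,\beta$ from Proposition \ref{additive}. Lift $\nu$ to the compact space of pairs $(v,\mathfrak v)$, and make the lift invariant under the abelian group $L^\times$. This gives a small mean for which $\ell(x)$ is the measure of $\{y:q(1+xy)\neq q(1+y)\}$. Equivalently, $\ell=\rho^{m_0}$ for a large mean $m_0$. Put $N=N(\beta/4)$ and $\varepsilon=2^{-N-1}\beta$.

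\medskip\noindent\emph{Reducing the oscillation.}
As long as the current length $\rho^{m_0\cdots m_{k-1}}$ has oscillation greater than $\varepsilon$, use Lemma \ref{osc} to choose a small $m_k$ with $I(\rho^{m_0\cdots m_{k-1}},m_k)\geq\varepsilon/|S|$. By Lemma \ref{few} this stops, say at $\ell'=\rho^{m_0\cdots m_k}$. Each step preserves \eqref{lower}, because
\[
\frac{sx+y}{1+y}=sx\cdot\frac{1+y/sx}{1+y}
\]
and $\lambda$ of the last factor has integral $0$ against a small mean. Hence
\[
\ell'(s)\geq\beta,\qquad\osc\ell'\le\varepsilon .
\]
The mean $n$ in \eqref{iterate} is large, since $m_0$ is large, $y_0$ is integrated first, and $\N$ is stable under $y\mapsto y/(1+cy)$. So there is a small mean $m$ with $\ell'(x)=\int\rho\bigl((1+xy)/(1+y)\bigr)dm(y)$.

\medskip\noindent\emph{Repeating $m$.}
Put $\rho_0=\rho$, $\rho_{j+1}=\rho_j^m$, and
\[
e_j=\osc(\rho_j-\rho),\qquad \ell_j(x)=\int\rho_j\Bigl(\frac{1+xy}{1+y}\Bigr)dm(y).
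\]
As $m$ is small, $|\ell_j-\ell'|\le e_j$ everywhere. The triangle inequality for $\rho_j$ gives
\[
|\rho_{j+1}(x)-\rho_j(x)|\le\ell_j(1/x)\le\ell'(x)+e_j .
\]
Thus $e_{j+1}\le2e_j+\varepsilon$, and $e_j\le2^j\varepsilon\le\beta/2$ for $j\le N$. For all these $j$,
\[
2I(\rho_j,m)\geq\ell_j(s)\geq\ell'(s)-e_j\geq\beta/2 .
\]
This contradicts Lemma \ref{few}.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Put $\mu=\mu_\rho$. It is non-zero, as $\rho$ is steady. By Proposition \ref{continuous} there is a finite sum $\lambda$ of steady additive lengths with $\mu_\lambda\subseteq\mu$. The sum is not empty, since $\{q\neq0\}$ is infinite, and $\lambda$ is again steady and additive.

The set $\mu_\lambda$ is closed under products. Indeed, for $\epsilon,\eta\in\mu_\lambda$, the identity
\[
1+\frac{c\eta}{1+\epsilon}=\frac{1+\epsilon+c\eta}{1+\epsilon}
\]
shows that $\eta/(1+\epsilon)\in\mu_\lambda$. Subtracting this from $\eta$ gives $\eta\epsilon/(1+\epsilon)\in\mu_\lambda$. Now replace $\epsilon$ by $\epsilon/(1-\epsilon)$.

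As $L$ is countable, it follows that there are a finite $C\subset L$ and an $\varepsilon>0$ such that
\[
U=\{y\in L:1+cy\neq0\text{ and }\lambda(1+cy)<\varepsilon\text{ for all }c\in C\}
\]
satisfies $1+yy'\in\ker q\subset L^\times$ for all $y,y'\in U$. (Otherwise a sequence of counterexamples would give two elements of $\mu_\lambda$ whose product is not in $\mu$.) Since $\lambda$ is steady, for large $i$ the finite set $B=\operatorname{supp}\sigma_i$ has the following property, first in $L$ and hence in $L^*$:
\begin{equation}\label{cover}
\text{for every }t\in L^*\text{ there is a }b\in B\text{ with }1/(t+bs)\in U^*\text{ for all }s\in S.
\end{equation}

Let $R=\{r\in L^*:r\mu\subseteq\mu\}$. It contains $L$ and is closed under products. It is also closed under sums. For if $r,r'\in R$ and $\epsilon\in\mu$, then
\[
1+(r+r')\epsilon=(1+r\epsilon)\Bigl(1+r'\frac{\epsilon}{1+r\epsilon}\Bigr).
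\]
Taking $r\in L$ shows that $L+R\subseteq R$. This implies $\epsilon/(1+r\epsilon)\in\mu$ for all $r\in R$, and the same identity then gives $R+R\subseteq R$.

Next, $U^*\subseteq R$. Let $r\in U^*$ and $0\neq\epsilon\in\mu$, and apply \eqref{cover} to $t=1/\epsilon$. For all $s\in S$ the element $t+r+bs$ is non-zero, and $q(t+r+bs)=q(t+bs)=q(t)$. Lemma \ref{convex}(i) gives $t+r\neq0$ and $q(t+r)=q(t)$, that is, $1+r\epsilon\in\ker q$. The same holds for $c\epsilon$, so $r\epsilon\in\mu$.

Thus for every $t\in L^*$ there is a $c$ in the finite set $BS$ with $r=1/(t+c)\in R$. We finish with an argument from Johnson's work on dp-finite fields \cite{Jo}. Let $\mathfrak m$ be a maximal ideal of $R$. If $r\notin\mathfrak m$, then $t\in R_{\mathfrak m}$. Otherwise $1/t=r/(1-cr)\in R_{\mathfrak m}$. So $R_{\mathfrak m}$ is a valuation ring of $L^*$. There are fewer than $|BS|$ maximal ideals, since otherwise the Chinese remainder theorem gives a $t\in R$ for which no $t+c$ with $c\in BS$ is a unit. Hence $R$ is a finite intersection of valuation rings. For $0\neq\epsilon\in\mu$ we have $1+\epsilon R\subseteq\ker q$. In particular $R\neq L^*$, and we may discard trivial valuation rings. \qed

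\section{Step 3 of the main result: identification of the valuation}

We return to the notation of Section \ref{kummer}, with $G_K(p)$ Demushkin and $d\le3$. A field topology on $K$ induces one on $L\simeq K^d$, for which $\delta$ is continuous.

\begin{lemma}\label{allornothing}
If $\psi q$ is continuous for a field topology on $K$ and some linear form $\psi\neq0$, then so is $q$.
\end{lemma}
\begin{proof}
All sufficiently small neighbourhoods of $1$ in $L^\times$ have the same image $W$ under $q$. It is a subgroup, and $W\neq V$ by assumption. Let $a=q(x)$, $w\in W$ and $b\in a^\perp$. By \eqref{norms}, $b=q(N_x(\beta))$ for some $\beta$. Choose $x'$ close to $x$ with $q(x')=a+w$. Then $q(N_{x'}(\beta))$ lies in $b+W$ and is orthogonal to $a+w$. So $a^\perp+W$ depends only on $a$ modulo $W$.

Now $a^\perp+W\neq V$ exactly when $a\in W^\perp\setminus\{0\}$. Hence this non-empty set is stable under adding elements of $W$. This gives $W\subseteq W^\perp$. A non-zero $w\in W$ would then lie in $W^\perp\setminus\{0\}$, and so would $w-w$. Therefore $W=0$.
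\end{proof}

The descent below uses the first-order description of V-topologies, as in Prestel and Ziegler \cite{PZ}.

\begin{prop}\label{vtop}
The map $q$ is continuous for a non-trivial valuation of $K$.
\end{prop}
\begin{proof}
Fix representatives $a_v\in L^\times$ of the classes $v\in V$. Then $q(x)=v$ if and only if $e(x)/a_v$ is a $p$-th power. So $L$, $\delta$ and $q$ are definable in $K$ with finitely many parameters, and \eqref{norms} is a first-order statement. Let $K_0$ be a countable elementary substructure of $K$ which contains these parameters, and such that $K_0(\zeta)$ contains the domain of a forbidden function (Proposition \ref{forbidden}). Let $K^*$ be the ultrapower of $K_0$, and $L^*=K^*(\zeta)$.

Apply Theorem \ref{general} to $K_0(\zeta)$ and restrict the valuations to $K^*$. We obtain pairwise independent non-trivial valuations $v_1,\dots,v_r$ on $K^*$ such that some $\psi q\neq0$ is continuous for the join of their topologies. By the approximation theorem, $(L^*)^\times$ is dense in the product of its $r$ copies with these topologies, and $\psi q$ extends continuously to the product. So $\psi q=\sum\chi_j$, where $\chi_j$ is a $v_j$-continuous character and, by density, $\chi_j\delta=\omega\chi_j$. Then $\chi_j=\chi_j\circ e$ factors through $q$. Some $\chi_j$ is non-zero. The proof of Lemma \ref{allornothing} used only \eqref{norms} and non-degeneracy, so $q$ is $v_j$-continuous on $(L^*)^\times$.

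Let $a$ be one of the $a_v$ with $v\neq0$, and consider the definable set
\[
B=\{x\in K^*:1+x\text{ and }1+ax\text{ lie in }\ker q\}.
\]
It is a $v_j$-neighbourhood of $0$. It is bounded, because $(1+ax)/(1+x)$ is close to $a$ for large $x$. Hence the sets $cB$, $c\neq0$, are a basis at $0$ for a non-discrete V-topology in which $q$ is continuous. This is a first-order statement, so it holds in $K_0$ and in $K$.

By \cite[Theorem B.1]{EP}, the topology on $K$ comes from a valuation or from an archimedean absolute value. In the second case the $p$-th powers are dense in $L^\times$, and $q=0$, which is false.
\end{proof}

\begin{cor}\label{hensel}
The field $K$ has a non-trivial $p$-henselian valuation which has rank one or has residue characteristic $\neq p$.
\end{cor}
\begin{proof}
If the valuation of Proposition \ref{vtop} has a coarsening of rank one, let $v$ be this coarsening. Otherwise the maximal ideals of its non-trivial coarsenings form a basis at $0$. In that case choose a non-trivial coarsening $v$ whose maximal ideal $\mathfrak m$ satisfies $p\notin\mathfrak m$ and $1+\sum_{j<d}\mathfrak m\zeta^j\subseteq\ker q$. Below, `close' means sufficiently close in the first case, and congruent modulo the maximal ideal in the second.

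Suppose that $v$ has $p$ prolongations to a cyclic extension $K'/K$ of degree $p$, with group $\langle\tau\rangle$. By approximation, choose $\theta\in K'$ close to $1$ at one prolongation and close to $0$ at the others. The resolvent $r=\sum_j\zeta^j\tau^j\theta$ is close to a $p$-th root of unity at every prolongation of $v$ to $K'L$. So $r\neq0$ and $K'L=L(r)$, and $r^p\in L$ represents a non-zero class in $V$. But $r^p$ is close to $1$ at every prolongation of $v$ to $L$. The determinant of $(\delta^i\zeta^j)_{i,j<d}$ divides a power of $p$, so the coordinates of $r^p$ are close to those of $1$. Hence $q(r^p)=0$, a contradiction.
\end{proof}

We finish by passing to a finest valuation of residue characteristic $\neq p$, as is done in \cite{Pst}.

\begin{proof}[Proof of Theorem 1]
Consider the $p$-henselian valuation rings of $K$ which contain $1/p$; the trivial one is among them. The intersection of a chain of such rings is another. Indeed, each of its prolongations to $K(p)$ is contained in, and hence equal to, the intersection of the prolongations of the members of the chain. By Zorn's lemma there is a minimal such ring, with valuation $u$. Put $k=Ku$. By Fact \ref{residue}, $G_k(p)\simeq G_K(p)$. Also $[k(\zeta):k]\le3$.

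Let $w$ be the valuation on $k$ given by Corollary \ref{hensel}, and let $v$ be its composition with $u$. Then $v$ is $p$-henselian and strictly finer than $u$. By minimality $w$ has residue characteristic $p$, and so it has rank one. As $\operatorname{char}k\neq p$, both $k$ and $K$ have characteristic $0$. By Fact \ref{chip}, the completion $F'$ of $(k,w)$ is a finite extension of $\Q_p(\zeta)$. By Lemma \ref{approx}, $G_{F'}(p)\simeq G_k(p)$. This proves everything except (3).

Let $H$ be as in (3), and let $K_1\ni\zeta$ be the residue field of the corresponding coarsening. Then $H$ contains $\Gamma_w\simeq\Z$, and $u$ induces a $p$-henselian valuation $u_1$ on $K_1$ with value group $H/\Gamma_w$. Applying Fact \ref{residue} to $K$ and then to $K_1$, we see that $u_1$ has trivial inertia group. If some $u_1(x)$ were not divisible by $p$, then $K_1(\sqrt[p]{x})$ would be a ramified cyclic extension of degree $p$. So $H/\Gamma_w$ is $p$-divisible, and $[H:pH]=p$.
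\end{proof}

\section{Application: birational sections}

In \cite[Section 5]{KS} the valuation is used to turn pro-$p$ birational sections over $p$-adic fields containing $\zeta$ into rational points. By Theorem 1, the same idea works over number fields which contain $\zeta$ only locally.

\begin{cor}
Let $k$ be a number field with $[k(\zeta_p):k]\le3$, and let $X$ be a complete, geometrically integral variety over $k$. If $G_{k(X)}(p)\twoheadrightarrow G_k(p)$ has a continuous section, then $X(k_{\mathfrak p})\neq\emptyset$ for every prime $\mathfrak p$ above $p$ with $\zeta_p\in k_{\mathfrak p}$. For $p=3$ this applies to every number field.
\end{cor}
\begin{proof}
Let $s$ be a section, and let $D\subset G_k(p)$ be a decomposition group at $\mathfrak p$, with fixed field $k_1$. Let $K$ be the fixed field of $s(D)$ in $k(X)(p)$. Then $K\cap k(p)=k_1$, and $G_K(p)\simeq D\simeq G_{k_{\mathfrak p}}(p)$ by Lemma \ref{approx}. Take $v$, $u$ and $F'$ from Theorem 1.

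The restriction of $v$ to $k_1$ is non-trivial. It is $p$-henselian, since a cyclic extension of degree $p$ in which it split would give one of $K$ in which $v$ splits. By Lemma \ref{approx}, a field with two independent $p$-henselian valuations of rank one has no cyclic extension of degree $p$. So $v|_{k_1}$ is the chosen prolongation of $\mathfrak p$.

The valuation $u$ is trivial on $k_1$, so $k_1\subseteq Ku\subseteq F'$ as valued fields, and $k_{\mathfrak p}\subseteq F'$. The two pro-$p$ groups have the same rank, whence $F'=k_{\mathfrak p}$. Thus $u$ restricts to a $k$-place of $k(X)$ with values in $k_{\mathfrak p}$. As $X$ is complete, this place gives a point of $X(k_{\mathfrak p})$.
\end{proof}

\appendix
\section{An independence lemma}

Let $L$ and the $\sigma_i$ be as in Section 4, and let $A\subset L$ be finite. The following proof is an instance of the degree lowering method of Peluse \cite{Pel}, in the ergodic form due to Frantzikinakis \cite{Fr}. See \cite{BF} for actions of general abelian groups.

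\begin{lemma}\label{joint}
Let $(L,+)$ act ergodically on a probability space by measure-preserving maps $T_h$. Let $f_a$ $(a\in A)$ be bounded measurable functions, and let $t_1,t_2,\ldots$ be distinct elements of $L\setminus(-A)$. Then
\[
\lim_{n}\ \limsup_i\ \Bigl|\int\Bigl(\int\prod_{a}T_{h/(t_n+a)}f_a\Bigr)d\sigma_i(h)-\prod_a\int f_a\Bigr|=0 .
\]
\end{lemma}

We use the Host--Kra seminorms $\|\cdot\|_{U^s}$ \cite{HK}; see \cite[Appendix A]{BTZ} for countable abelian groups. With $\Delta_hf=T_hf\cdot\bar f$, they have these standard properties.
\begin{itemize}
\item[(a)] $\|f\|_{U^1}=|\int f|$ and $\|f\|_{U^{s+1}}^{2^{s+1}}=\lim_i\int\|\Delta_hf\|_{U^s}^{2^s}d\sigma_i(h)$. Any asymptotically translation-invariant sequence may replace the $\sigma_i$.
\item[(b)] If $|f|\le1$, then $\|f\|_{U^2}^4\le\int f\chi$ for some eigenfunction $\chi$ of modulus $1$.
\item[(c)] If the $\alpha_a\in L$ are distinct and some $\|f_a\|_{U^{|A|}}$ is $0$, then
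\[
\int\Bigl(\int\prod_aT_{h\alpha_a}f_a\Bigr)d\sigma_i(h)\longrightarrow0 .
\]
This is the usual van der Corput estimate. It applies because multiplication by $\alpha_a-\alpha_{a'}$ is an automorphism of $(L,+)$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{joint}]
Let $M$ denote $\lim_n\lim_i\int d\sigma_i(h)$, with limits along arbitrary non-principal ultrafilters, the inner one depending on $n$. Put $\alpha_a=h/(t_n+a)$ and $\Lambda((f_a))=M\int\prod_aT_{\alpha_a}f_a$. It suffices to prove that $\Lambda=\prod\int f_a$. We do so for all tuples in which $f_a$ is an eigenfunction for $a$ outside a given set $J\subseteq A$, by induction on $|J|$. We may assume $|f_a|\le1$.

Let $|J|\le1$. A product of eigenfunctions is an eigenfunction, so the remaining function may be replaced by its projection to a single eigenspace. Thus we may assume that each $f_a$ is an eigenfunction, with eigenvalue $\xi_a$ in the dual group of $(L,+)$. This group is an $L$-vector space. Unless all $\xi_a$ are zero, the character $\sum_a\xi_a/(t+a)$ is non-zero for all but finitely many $t$, so its averages tend to $0$ and both sides vanish. If all $\xi_a$ are zero, the $f_a$ are constant.

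Now let $a_0,a_1\in J$ be distinct. Say that $s$ \emph{controls} $a$ if, for the tuples under consideration, $\|f_a\|_{U^s}=0$ implies $\Lambda=0$. We claim that, for $s\geq0$,
\begin{equation}\label{lowering}
\text{if }s+2\text{ controls }a_0,\text{ then }s+1\text{ controls }a_1 .
\end{equation}
By (c) and symmetry, \eqref{lowering} implies that $1$ controls $a_0$. We may then replace $f_{a_0}$ by the constant $\int f_{a_0}$, and the induction is complete.

To prove \eqref{lowering}, suppose that $\|f_{a_1}\|_{U^{s+1}}=0$. Put $G=\prod_{a\neq a_0}T_{\alpha_a-\alpha_{a_0}}f_a$, and let $F$ be the weak limit $M(G)$. Then $|F|\le1$, and $\Lambda=\int f_{a_0}F$ for every choice of $f_{a_0}$. It is enough to show that $\|F\|_{U^{s+2}}=0$, for then the choice $f_{a_0}=\bar F$ gives $F=0$.

For $\mathbf k\in L^s$, use (b) to choose an eigenfunction $\chi_{\mathbf k}$ for $\Delta_{\mathbf k}F=\Delta_{k_1}\cdots\Delta_{k_s}F$. Let $\E$ be the average against $\sigma_{i_1}\times\dots\times\sigma_{i_s}$. Write $|\mathbf k|=k_1+\dots+k_s$. The function $\Delta_{\mathbf k}F$ is $T_{|\mathbf k|}F$ times factors of modulus at most $1$, each independent of some $k_j$. Substitute $F=M(G)$ in $T_{|\mathbf k|}F$, and apply the Cauchy--Schwarz inequality once in each $k_j$. This gives
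\[
\Bigl(\E_{\mathbf k}\int\Delta_{\mathbf k}F\cdot\chi_{\mathbf k}\Bigr)^{2^s}\le
\E_{\mathbf k^0,\mathbf k^1}\,M\int\prod_{\iota\in\{0,1\}^s}\mathcal C^{|\iota|}\bigl(T_{|\mathbf k^\iota|}G\cdot\chi_{\mathbf k^\iota}\bigr),
\]
where $\mathbf k^\iota=(k_1^{\iota_1},\dots,k_s^{\iota_s})$ and $\mathcal C$ is complex conjugation. For fixed $\mathbf k^0,\mathbf k^1$, the expression $M\int$ on the right is a value of $\Lambda$. It has an eigenfunction at $a_0$, and a translate of $\Delta_{\mathbf k^0-\mathbf k^1}f_a$ at each other $a$. By induction its modulus is at most $|\int\Delta_{\mathbf k^0-\mathbf k^1}f_{a_1}|$. Let $i_1,\dots,i_s\to\infty$ one after the other. By (a) the right side tends to $0$. So $\E_{\mathbf k}\|\Delta_{\mathbf k}F\|_{U^2}^4\to0$, which by (a) says that $\|F\|_{U^{s+2}}=0$.
\end{proof}

\begin{cor}\label{independent}
Let $\nu$ be an affine-invariant probability measure on $V^L$ with $\nu\{g(0)=v,\ g(1)=v'\}>0$, and let $\phi:A\to\{v,v'\}$. Then, for all but finitely many $t$,
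\[
\nu\{g:g(1/(t+a))=\phi(a)\text{ for all }a\in A\}>0 .
\]
\end{cor}
\begin{proof}
Let $f_a$ be the indicator function of $\{g(0)=\phi(a)\}$, and let $T$ be the action by translations. By dilation invariance, the probability in question equals $\int\prod_aT_{h/(t+a)}f_a\,d\nu$ for every $h\neq0$. Average over $h$ and apply Lemma \ref{joint} to each ergodic component $\nu'$ of $\nu$ under $T$. By bounded convergence, along any sequence of distinct $t$ the probability tends to the average of $\prod_a\nu'\{g(0)=\phi(a)\}$. This is positive, because $v$ and $v'$ both occur with positive probability in a set of components of positive measure.
\end{proof}

\end{document}
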